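# Exact Gain-Driven Breathers in $\mathcal{PT}$-Symmetric Nonlinear Metamaterials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain of nonlinear split-ring resonators with alternating gain and loss is studied analytically. Its gain-driven breathers have so far been known as long-lived structures in simulations. We prove that the full circuit equations have two types of exactly periodic, exponentially localized, single-humped breathers. They exist at every frequency in a window below the linear spectrum whose width does not shrink with the couplings, so one theorem covers broad breathers, breathers confined to a dimer, and all intermediate widths. The gain need not be small compared with the coupling and may lie far inside the broken $\mathcal{PT}$ phase. For the associated $\mathcal{PT}$-symmetric discrete nonlinear Schrödinger lattice, solitons are obtained in the entire semi-infinite gap whenever the gain does not exceed the stronger coupling. Finally, the dimer-centered breather is shown to be linearly stable for weak inter-dimer coupling, under an explicit nondegeneracy condition.

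## I. Introduction

Balanced gain and loss offers a way to sustain oscillations in metamaterials built from lossy resonators. Lazarides and Tsironis [1,2] proposed a parity-time ($\mathcal{PT}$) symmetric chain of split-ring resonators (SRRs) and found numerically that it supports long-lived discrete breathers (DBs) without external driving. Later work gave the exact $\mathcal{PT}$ threshold [3], a continuum modulation theory [4], and a Melnikov analysis of driven travelling waves [5]. To our knowledge, neither existence nor stability of exact DBs has been proved for this model.

The closest rigorous results concern discrete nonlinear Schrödinger (DNLS) models, which retain one temporal harmonic. Konotop, Pelinovsky and Zezyulin [6] proved the existence of the $\mathcal{PT}$ solitons found numerically in Ref. [7], and classified their stability, near the anticontinuum limit. Refs. [8,9] also start from that limit. For conservative oscillator chains, DBs can be constructed near the anticontinuum limit [10] or, at fixed coupling, near a band edge [11]. In conservative dimer chains these two regimes have been connected numerically and asymptotically [12].

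Here we treat the second-order equations with gain and loss, keeping all harmonics, by an argument that is uniform across these regimes. We borrow the spatial center-manifold reduction of James [11] and the construction of homoclinic orbits from reversibility [13], which Qin and Xiao [14] applied to the conservative DNLS equation. The new elements are estimates that survive as the couplings vanish, and a shooting argument that needs no conserved quantity.

Sections II and III introduce the model and its spectrum. Section IV contains the existence theorem and its proof, Section V treats stability, and Section VI concludes.

## II. Circuit Model and Harmonic Equations

Consider the infinite, undriven, magnetically coupled chain of Refs. [1,2]. Put $c=-\lambda_M$, $c'=-\lambda_M'$ and $s=c+c'$, with $0<c'\le c$. The charges obey

$$\ddot q_n-(C\ddot q)_n+\sigma_n\gamma\dot q_n+q_n+f(q_n)=0,\qquad f(q)=\alpha q^2+\beta q^3, \tag{1}$$

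where $\gamma\ge0$ and $(Cq)_n=c_{n-1}q_{n-1}+c_nq_{n+1}$. For odd $n$ we have $(\sigma_n,c_n)=(1,c)$, and for even $n$ we have $(\sigma_n,c_n)=(-1,c')$. Bond $k$ joins sites $k$ and $k+1$, so odd bonds lie inside dimers. Equation (1) is invariant under each $\mathcal{PT}$ reflection $q_n(\tau)\to q_{2k+1-n}(-\tau)$.

Write $q_n=\sum_m q_{n,m}e^{im\Omega\tau}$, and let $f_{n,m}$ be the harmonics of $f(q_n)$. Then $q_{n,0}=-f_{n,0}$, while for $m\ne0$

$$(C+d_m)q_{\cdot,m}=-\frac{f_{\cdot,m}}{(m\Omega)^2},\qquad d_{n,m}=\frac1{(m\Omega)^2}-1+\frac{i\sigma_n\gamma}{m\Omega}. \tag{2}$$

We define

$$a=\Omega^{-2}-1,\qquad b=\gamma/\Omega,\qquad a+ib=re^{i\theta},\qquad \mu=r-s .$$

The substitution $q_{n,1}=(-1)^ne^{-i\sigma_n\theta/2}v_n$ makes the linear part of the first-harmonic equation real:

$$(Cv)_n=rv_n+N_n,\qquad N_n=(-1)^ne^{-i\sigma_n\theta/2}\,\Omega^{-2}f_{n,1}. \tag{3}$$

## III. Linear Spectrum and Focusing Condition

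From Eq. (3), the dispersion relation is $a^2+b^2=c^2+c'^2+2cc'\cos2\kappa$. The exact $\mathcal{PT}$ phase ends at $\gamma_c^2=2-2\sqrt{1-(c-c')^2}$ [3]. The bottom $\Omega_0$ of the lower band remains real throughout the larger range $\gamma<s$:

$$\Omega_0^{-2}=1-\gamma^2/2+\sqrt{s^2-\gamma^2+\gamma^4/4}.$$

Frequencies $\Omega<\Omega_0$ correspond to $a>0$ and $\mu>0$. Since $dr/da\le1$ at fixed $\gamma$, we have $\mu\le\Omega^{-2}-\Omega_0^{-2}$.

The cubic response, derived in Section IV, involves the coefficients

$$\Lambda_n=\frac{(1+a)(A+i\sigma_nb/2+se^{2i\sigma_n\theta})}{4(A^2+b^2/4-s^2)},\qquad G_n=(1+a)e^{-i\sigma_n\theta}(4\alpha^2-3\beta-2\alpha^2\Lambda_n),$$

where $A=(3-a)/4$. They satisfy $G_{n+1}=\bar G_n$ and $g:=\mathrm{Re}\,G_n=(1+a)\Gamma\cos\theta$, with

$$\Gamma=4\alpha^2-3\beta-\frac{\alpha^2(1+a)\,[A+s+b^2/(2a)]}{2(A^2+b^2/4-s^2)}. \tag{4}$$

The response is focusing when $\Gamma>0$. As $r\to0$ with $b/a$ bounded, $\Lambda_n\to1/3$ and $\Gamma\to g_0:=10\alpha^2/3-3\beta$.

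## IV. Exact Breather Excitations

*Existence Theorem.–* Fix $\alpha$, $\beta$ and a margin $0<\eta<1/2$. There are constants $\delta,K>0$, depending only on these three numbers, with the following property. Suppose that $a>0$, $\mu>0$, $s\le3/5-\eta$ and $\Gamma\ge\eta$, and that either

- **(i)** $b\le(1-\eta)c$ and $\mu<\delta$, or
- **(ii)** $b\le(1-\eta)s$ and $\mu<\delta s$.

Then for $k=1$ (center inside a dimer) and for $k=0$ (center between dimers), Eq. (1) has an exponentially localized solution of minimal period $2\pi/\Omega$ with

$$q_{2k+1-n}(\tau)=q_n(-\tau),\qquad |q_n(\tau)|\le K\sqrt\mu .$$

The modulus of its first harmonic decreases strictly away from bond $k$. As $\mu/c'\to0$, uniformly in $n$ and $\tau$,

$$q_n=(-1)^n\sqrt{\frac{8\mu}{g}}\;\mathrm{sech}\Big[\sqrt{\frac{s\mu}{2cc'}}\,\big(n-k-\tfrac12\big)\Big]\sin\Big(\Omega\tau-\frac{\sigma_n\theta}{2}\Big)+o(\sqrt\mu). \tag{5}$$

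In case (i) the ratios $c/\mu$ and $c'/\mu$ are unrestricted. At $\gamma=0$, the bound $s<3/5$ says precisely that $2\Omega_0$ lies above the upper band.

The chain of Ref. [2] has $c=0.17$, $c'=0.10$, $\alpha=-0.4$ and $\beta=0.08$, so $\gamma_c\simeq0.07$. For every $\gamma\le0.22$ one has $0.12\le a\le0.27$ and $b\le0.24$ at $\Omega_0$, and Eq. (4) gives $\Gamma>0.08$. Exact DBs therefore exist in that chain up to three times the $\mathcal{PT}$ threshold. The breather simulations of Ref. [2] used $\gamma=0.002$.

The proof has five steps:

- We eliminate all harmonics but the first, which leaves a recurrence on $\mathbb C^2$.
- We find the local form of this recurrence on monotone tails.
- We follow the decaying solutions until monotonicity first fails, and show that failure produces both breathers.
- We prove that failure must occur in the DNLS lattice.
- We prove that in Eq. (1) it occurs at amplitude $O(\sqrt\mu)$.

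Throughout, $\delta$ is small, and $K$ denotes constants depending only on $\alpha,\beta,\eta$. We set

$$\epsilon=\mu^{2/5},\qquad \rho_n=|v_n|,\qquad x_n=\rho_n^2,$$

so that $\epsilon^3\ll\mu\ll\epsilon^2$. The hypotheses give $\cos\theta\ge\sqrt\eta$, $g\ge\eta^{3/2}$ and $|G_n|\le K$.

*Elimination of Harmonics.–* We give periodic functions the algebra norm $\|q\|=\sum_m|q_m|$. Call a weight $h_n\ge1$ admissible if $Ch\le\frac35h$, and put $\|q\|_h=\sup_n\|q_n\|/h_n$. Three admissible weights will be used: the constant $1$, the weight $\eta^{-1}+|n-k|$, and the solution $h^{(k)}$ of $Ch=\frac35h$ with $h_k=h_{k+1}=1$. The last grows exponentially in both directions.

For $|m|\ge2$ we have $|d_{n,m}|\ge A\ge3/5+\eta/8$. By a Neumann series, the equations with $m\neq\pm1$ take the form

$$w=\mathcal G f(U+w),\qquad q=U+w,$$

where $U$ contains the harmonics $\pm1$ and $\|\mathcal G\|\le K$ in every admissible norm.

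Let $\chi$ be the radial retraction of $\mathbb C$ onto the disc of radius $\epsilon$. For an arbitrary sequence $v$, take $U_n=Q_ne^{i\Omega\tau}+\mathrm{c.c.}$ with $Q_n=(-1)^ne^{-i\sigma_n\theta/2}\chi(v_n)$. The equation for $w$ is a contraction on the ball $\sup_n\|w_n\|\le\epsilon$, and its solution defines $N[v]$. Since $U_n^2$ has no first harmonic, subtracting the equations for two sequences gives, in every admissible norm,

$$\begin{aligned}\|w_n\|&\le K\epsilon^2,&\|w[v]-w[\tilde v]\|_h&\le K\epsilon\|v-\tilde v\|_h,\\ |N_n|&\le K\epsilon^3,&\|N[v]-N[\tilde v]\|_h&\le K\epsilon^2\|v-\tilde v\|_h.\end{aligned} \tag{6}$$

We study the truncated equation

$$(C-s)v=\mu\chi(v)+N[v]. \tag{7}$$

A solution with all $\rho_n\le\epsilon$ yields a classical solution of Eq. (1), because Eq. (2) then makes $\sum_m m^2|q_{n,m}|$ finite. The right side of Eq. (7) is bounded, so every solution grows at most quadratically and has finite $h^{(k)}$-norm for each $k$.

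Let $\mathcal VF$ be the solution of $(C-s)y=F$ with $y_k=y_{k+1}=0$. It satisfies $c_n(y_{n+1}-y_n)=\sum_{j=k+1}^nF_j$ on the right, and similarly on the left, so $\mathcal V$ preserves positivity. The identity $h^{(k)}=1+(\frac35-s)\mathcal Vh^{(k)}$ then gives $\|\mathcal V\|\le1/\eta$ in the $h^{(k)}$-norm, however small the couplings are.

Let $e$ be the data $(v_k,v_{k+1})$ extended by zero. Equation (7) is equivalent to the contraction

$$v=e+\mathcal V\big(\mu\chi(v)+N[v]-(C-s)e\big).$$

Hence the data on any bond determine exactly one solution, with Lipschitz constant $K$. By Eq. (6),

$$\|w_k\|+\|w_{k+1}\|\le K\epsilon\max(\rho_k,\rho_{k+1}). \tag{8}$$

The shift by two sites is thus a homeomorphism $\Phi$ of $\mathbb C^2$. Since $f(0)=f'(0)=0$, it differs from the transfer matrix of $Cv=rv$ by a map whose Lipschitz constant tends to zero at the origin. That matrix is hyperbolic, with determinant $1$ and trace $(r^2-c^2-c'^2)/(cc')>2$.

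Equation (7) is invariant under phase rotations and under the $\mathcal{PT}$ reflection $v_n\to-\bar v_{2k+1-n}$. If $\rho_k=\rho_{k+1}$, a rotation makes $v_k=-\bar v_{k+1}$. Uniqueness then gives

$$\rho_k=\rho_{k+1}\quad\Longrightarrow\quad v\text{ is }\mathcal{PT}\text{-symmetric about bond }k,\text{ up to a phase}. \tag{9}$$

*Local Form.–* We claim that if $\epsilon\ge\rho_n\ge\rho_{n+1}\ge\cdots$ and $\rho_n>0$, then

$$(Cv)_n=(r-W_n)v_n,\qquad |W_n-G_nx_n|\le K\epsilon^3,\qquad |\mathrm{Im}(e^{i\sigma_n\theta}W_n)|\le Ks\epsilon^2. \tag{10}$$

Put $p_j=c_j(v_j-v_{j+1})$, so that $p_{j-1}-p_j=((C-s)v)_j$. Suppose $\rho_j\le\rho$ and $|p_{j-1}-p_j|\le H\rho$ for $j\ge n$. The identity $v_n-v_{n+L}=\sum_{j=n}^{n+L-1}p_j/c_j$ then gives

$$|p_n|\le(2s/L+LH)\rho\qquad(L=1,2,\dots). \tag{11}$$

By Eqs. (6) and (7), $|p_{j-1}-p_j|\le K\epsilon^3$ at all sites. Taking $L=\lceil1/\epsilon\rceil$ yields $|p_j|\le K\epsilon^2(1+|j-n|)$ for all $j$.

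The sequence $\alpha\Lambda_jQ_j^2$ solves $(C+d_2)y=-\alpha Q^2/(4\Omega^2)$ exactly when $v$ is constant. In general its residual at site $j$ is at most $K\epsilon(|p_{j-1}|+|p_j|)$. Inverting $C+d_2$ with the linear weight centered at $n$, we get

$$w_{n,2}=\alpha\Lambda_nQ_n^2+O(\epsilon^3),\qquad w_{n,0}=-2\alpha x_n+O(\epsilon^3).$$

By Eqs. (6) and (8),

$$f_{n,1}=2\alpha(Q_nw_{n,0}+\bar Q_nw_{n,2})+3\beta x_nQ_n+O(\epsilon^3\rho_n),$$

which proves the first estimate in Eq. (10).

For the second, let $w^0$ solve the equation for $w$ with $C$ and $\gamma$ deleted. This changes $\mathcal G$ by $O(s)$, so $\|w_n-w_n^0\|\le Ks\epsilon^2$, and $f_{n,1}$ changes by at most $Ks\epsilon^2\rho_n$. By uniqueness, $w_n^0$ is even in time about a maximum of $U_n$. The first harmonic of $f(U_n+w^0_n)$ is therefore a real multiple of $Q_n$. Since $e^{i\sigma_n\theta}W_n=-f_{n,1}/(\Omega^2Q_n)$, the estimate follows.

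Fix a uniform constant $\kappa_0>0$ with $|G_n|\kappa_0\le1/4$. On a monotone tail, Eq. (10) and the triangle inequality give

$$x_n\le\kappa_0\mu\quad\Longrightarrow\quad c_{n-1}(\rho_{n-1}-\rho_n)\ge\tfrac12\mu\rho_n. \tag{12}$$

*Shooting Procedure.–* We use the Lipschitz stable manifold theorem [15]. For a hyperbolic linear map plus a small Lipschitz perturbation vanishing at the origin, the points whose forward orbits stay in a small ball form a Lipschitz graph over the stable subspace, and the map contracts this graph.

Here the graph is a disc over a complex line. Join one of its nonzero points to its image by a path in the punctured disc, and extend the path by powers of $\Phi$. This gives a continuous family $v(t)$, $t\in\mathbb R$, of nonzero solutions that decay exponentially as $n\to+\infty$, with

$$v_{n+2}(t)=v_n(t-1).$$

For very negative $t$, the tail $n\ge0$ is small and strictly decreasing in modulus. Indeed, $\rho_{n+1}\le\rho_n$ holds for arbitrarily large $n$. At small amplitude this implies $\rho_{n-1}>\rho_n$, because $r>s$.

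Let $T$ be the supremum of all $t'$ such that, for every $t<t'$,

$$\rho_1(t)>\rho_2(t)>\rho_3(t)>\cdots\qquad\text{and}\qquad\rho_2(t)<\epsilon.$$

Suppose $T<\infty$ and $\rho_2(T)<\epsilon$. The inequalities $\rho_3>\rho_4>\cdots$ persist for $t<T+1$, so at $T$ either $\rho_1=\rho_2$ or $\rho_2=\rho_3$. In the second case Eq. (9) would give $\rho_1=\rho_4<\rho_2$, contradicting $\rho_1\ge\rho_2$. Hence $v(T)$ is a symmetric, single-humped solution centered on bond $1$.

Moreover, $\rho_0(T)=\rho_3(T)<\rho_1(T)$, whereas $\rho_0>\rho_1$ for very negative $t$. Let $t_*<T$ be the last value at which $\rho_0=\rho_1$. Then $v(t_*)$ is a symmetric, single-humped solution centered on bond $0$.

*Soliton Theorem.–* Let $0<c'\le c$, $0\le b\le c$, $a>0$ and $a^2+b^2>(c+c')^2$, with no smallness assumption. Then the stationary $\mathcal{PT}$-symmetric DNLS equation

$$(Cu)_n=(a+i\sigma_nb-|u_n|^2)u_n \tag{13}$$

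has an exponentially localized, $\mathcal{PT}$-symmetric, single-humped solution centered on any given bond.

*Proof.* The shooting procedure applies to $v_n=e^{i\sigma_n\theta/2}u_n$ with $\epsilon=\infty$. It suffices to exclude $T=\infty$. In that case $x_n(t)$ decreases strictly on all of $\mathbb Z$ for every $t$.

Put $z=a+ib$ and $F(x)=(z-x)x$. Let $\zeta_n=c_n\bar u_{\rm odd}u_{\rm even}$, formed from the two ends of bond $n$. Equation (13) gives

$$\zeta_{n-1}+\zeta_n=F(x_n),\qquad|\zeta_n|^2=c_n^2x_nx_{n+1}. \tag{14}$$

Thus $\zeta_n=F(x_{n+1})-F(x_{n+2})+\cdots$, and the alternating series bound gives $0\le\mathrm{Im}\,\zeta_n\le bx_{n+1}$.

On odd bonds $|\zeta_n|>cx_{n+1}\ge bx_{n+1}$, so $\mathrm{Re}\,\zeta_n$ never vanishes. It is positive when $x_{n+1}<a/2$, hence for all $t$ by continuity. For even $n$ it follows that

$$0<\mathrm{Re}\,\zeta_{n-1}\le(a+c'-x_n)x_n.$$

Therefore, at fixed $t$, $x_n$ increases to a finite limit $X>0$ as $n\to-\infty$.

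To rule out such a plateau, define

$$y_n=(x_{n-1}-x_n)+(x_{n-3}-x_{n-2})+\cdots>0,$$

so that $y_{n-1}+y_n=X-x_n$. Summing $\zeta_{n-2}-\zeta_n=F(x_{n-1})-F(x_n)$ shows that $\zeta_n$ converges along each parity, and that the limit minus $\zeta_n$ equals $(z-2X+o(1))y_n$. Write the odd and even limits as $cXe^{i\psi}$ and $c'Xe^{i\psi'}$, and put $\Delta=\psi-\psi'$. Then

$$z-X=ce^{i\psi}+c'e^{i\psi'},\qquad\cos\psi\ge0. \tag{15}$$

Expanding the second relation in Eq. (14) gives $y_{n-1}+y_{n+1}=2(P_n+o(1))y_n$, where $P_n$ alternates between

$$P=\frac{c'\cos\Delta-X\cos\psi}{c},\qquad P'=\frac{c\cos\Delta-X\cos\psi'}{c'}.$$

Hence $P,P'\ge0$, and the ratios $R_n=y_{n+1}/y_n$ stay bounded as $n\to-\infty$. The arithmetic–geometric mean inequality gives $R_n/R_{n-1}\le(P_n+o(1))^2$. If $PP'<1$, the ratios would be unbounded as $n\to-\infty$. So $P,P'>0$ and $PP'\ge1$.

From $P>0$ we get $\cos\Delta>0$. Equation (15) gives

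$$c'\cos\Delta=(a-X)\cos\psi+b\sin\psi-c\le(a-X)\cos\psi,$$

so $a>X$. If $\cos\psi'>0$, then $P\le c'/c$ and $P'<c/c'$. If $\cos\psi'\le0$, then

$$cc'PP'=cc'\cos^2\Delta-X(a-X)\cos\Delta+X^2\cos\psi\cos\psi'<cc'.$$

In both cases $PP'<1$, a contradiction. ∎

*Proof of the Existence Theorem.–* We must show for Eq. (7) that

$$T<\infty,\qquad\sup_{t\le T}x_2(t)=O(\mu),\qquad x_1(t_*)=O(\mu). \tag{16}$$

The truncation is then inactive for $v(T)$ and $v(t_*)$, and Eq. (8) transfers their size and decay to all harmonics.

For uniform constants, it suffices to prove Eq. (16) along a subsequence of any sequence of admissible parameters with $\delta\to0$. We may assume that $\theta$, $g$, $b/c$, $c/\mu$ and $c'/\mu$ converge, the last two possibly to infinity. If $c/\mu$ stays bounded, then (i) holds and $r\to0$. By Eq. (12), $\rho_2$ grows geometrically with $t$ and monotonicity persists while $x_2\le\kappa_0\mu$. Thus $x_2$ reaches $\kappa_0\mu$ before $T$.

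We prove the first two assertions of Eq. (16) in three cases.

**(a) $c'/\mu\to0$.** Fix $B$, and consider $t\le T$ up to the first time that $x_2=B\mu$. By Eq. (12), $x_3$ cannot reach $\kappa_0\mu$, and $\rho_3\le(2c'/\mu)\rho_2$. So $\rho_2$ grows geometrically, and $x_2$ reaches $B\mu$ unless $T$ comes first. Equation (10) gives

$$c\rho_1/\rho_2\le|r-W_2|+o(c').$$

If $c/\mu\to\infty$, the right side equals $c-\mu+o(\mu)$ when $gx_2=2\mu$.

If $c/\mu$ is bounded, the real part of $e^{i\sigma_2\theta}(r-W_2)$ is $a-g_0x_2+o(\mu)$, which vanishes at some $x_2\le2a/g_0=O(\mu)$. By the last estimate in Eq. (10), the right side is then at most $b+o(c)<c$.

Either outcome would give $\rho_1<\rho_2$. Hence $T$ comes first, for a suitable fixed $B$.

**(b) $c/\mu$ and $c'/\mu$ have finite positive limits.** For $u_n=\sqrt{g_0/\mu}\,e^{-i\sigma_n\theta/2}v_n$, Eq. (10) converges on bounded sets to Eq. (13), with the limiting values of $(a,b,c,c')/\mu$. These satisfy the hypotheses of the Soliton Theorem.

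Take a soliton $\hat u$ and shift it so far to the left that its tail $n\ge2$ is very small. Let $t_0<T$ be the first time that $|u_2|=|\hat u_2|$. Any limit of the tails at $t_0$ is a small solution of nonincreasing modulus. It lies on the local stable manifold of Eq. (13), which is a phase-invariant graph over $u_2$. It therefore equals $\hat u$ up to a phase.

Choose a fixed integer $l$ such that $|\hat u_n|<|\hat u_{n+1}|$ for some $n\ge2-2l$. The recurrence bounds $x_2(t)/\mu$ in terms of $x_4(t)/\mu=x_2(t-1)/\mu$, so $x_2=O(\mu)$ for $t\le\min(T,t_0+l)$. If $T\ge t_0+l$, the recurrence would extend the convergence to all $n\ge2-2l$, contradicting monotonicity. Thus $T<t_0+l$.

**(c) $c/\mu\to\infty$ and $c'/\mu$ is bounded below.** Let $t\le T$, and let $n\ge4$ be even with $x_n=O(\mu)$. Equation (11), with $H=O(\mu)$ and $L=\lceil\sqrt{s/\mu}\rceil$, gives $|p_{n-1}|+|p_n|=o(s)\rho_n$. In particular, $v_{n-1}=(1+o(1))v_n$.

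Put $F_j=(\mu-W_j)v_j$. Applying $C+s$ to $(C-s)v=F$ gives

$$cc'(v_{n-2}-2v_n+v_{n+2})=sF_n+cF_{n-1}+c'F_{n+1}.$$

Replacing $v_{n\pm1}$ by $v_n$ on the right costs $o(s\mu)\rho_n$, and the imaginary parts of $G_n$ and $G_{n\pm1}$ then cancel. For $V_j=\sqrt{g/\mu}\,v_{2j}$ we obtain

$$V_{j-1}-2V_j+V_{j+1}=E\,\big(1-|V_j|^2+o(1)\big)V_j,\qquad E=\frac{2s\mu}{cc'}, \tag{17}$$

where $E$ is bounded. If $E$ has a positive limit, the limiting equation for $\sqrt E\,V$ is Eq. (13) with $c=c'=1$, $b=0$ and $a=2+E$. The argument of (b) then applies.

Suppose instead that $E\to0$. Consider any tails with $t\le T$ and $g\kappa_0/2\le|V_1|^2\le3$. Let $j_0$ be the last index with $|V_j|^2\ge g\kappa_0/2$, and put $\xi=\sqrt E(j-j_0)$. The values and second difference quotients are bounded, hence so are the first difference quotients. Along a subsequence, the tails and their first difference quotients converge locally uniformly to a solution of

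$$V''=(1-|V|^2)V$$

of nonincreasing modulus, with $|V(0)|^2=g\kappa_0/2$.

For $\xi\ge0$ we have $(|V|^2)''\ge|V|^2$, so $V$ and $V'$ tend to zero. Hence $V=\sqrt2\,\mathrm{sech}(\xi+\xi_0)$ up to a phase, with a fixed $\xi_0>0$. Monotonicity forces

$$\sqrt E(j_0-1)\le\xi_0+o(1),\qquad|V_1|^2\le2+o(1).$$

Thus $|V_1|^2$ never reaches $3$. Also $T<\infty$, because $j_0$ increases by one whenever $t$ does.

**The second breather and the profile.** If $c/\mu\to\infty$, Eq. (10) at site $2$ gives $\rho_1=O(\rho_2)$, which bounds $x_1(t_*)$. If $c/\mu$ is bounded, note that $\rho_1\ge\rho_0,\rho_2$ on $[t_*,T]$. As long as $\rho_1\le\epsilon$, Eq. (10) then gives $|r-W_1|\le s$, so $x_1=O(\mu)\ll\epsilon^2$. By continuity from $t=T$, this bound holds down to $t_*$. This proves Eq. (16).

Finally, $\mu/c'\to0$ is the case $E\to0$. Equation (12) shows that both breathers have $|V_1|^2\ge g\kappa_0/2$. Symmetry gives $\mathrm{Re}[p_k(\bar v_k+\bar v_{k+1})]=0$, and $p_n$ changes by only $O(\mu^{3/2})$ per site. The limiting tail therefore starts where $|V|'=0$, at the maximum of the sech. Monotonicity makes the convergence uniform, which gives Eq. (5), after a half-period shift if necessary. ∎

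*Sharpness of the Gain Bound.–* The threshold $b=c$ in (i) cannot be raised. Fix a small $a$, assume $g_0>0$, and let $c\to0$ with $b=O(c)$. For any nonzero localized solution with all $\|q_n\|\le\epsilon$, the comparison with $w^0$ gives

$$|a+i\sigma_nb-R(x_n)|\,\rho_n\le c(\rho_{n-1}+\rho_{n+1})+O(c\epsilon^2)\sup_j\rho_j,$$

where $R(x)=g_0x(1+O(\epsilon))$ is real. So each $x_n$ is either $o(1)$ or $(a/g_0)(1+O(\epsilon))$, and the largest is of the second kind. At the rightmost site of the second kind, the inequality forces $b\le c(1+O(\epsilon))$.

## V. Linear Stability at Weak Inter-Dimer Coupling

Let $\mathcal U$ be the one-period evolution operator, on $\ell^2\times\ell^2$, of Eq. (1) linearized about a DB. It is a compact perturbation of that of the unexcited chain, so DBs in the broken phase are linearly unstable. In the exact phase they can be stable.

An isolated dimer with $\gamma<c$ has frequencies $\Omega_1<\Omega_2$ given by

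$$\Omega_{1,2}^{-2}=1-\gamma^2/2\pm\sqrt{c^2-\gamma^2+\gamma^4/4}. \tag{18}$$

For $c<5/13$ we have $\Omega_2^2/\Omega_1^2\le(1+c)/(1-c)<9/4$. The modes $e_1,e_2$ are the null vectors at these frequencies of

$$\mathsf L(\omega)=\begin{pmatrix}1-\omega^2+i\gamma\omega&c\omega^2\\c\omega^2&1-\omega^2-i\gamma\omega\end{pmatrix},$$

and can be chosen with entries of modulus one. With $\circ$ denoting the componentwise product, define

$$\Xi=(6\beta-4\alpha^2)e_2^Te_2-4\alpha^2(\bar e_1\circ e_2)^T\big[\mathsf L(\Omega_2+\Omega_1)^{-1}+\mathsf L(\Omega_2-\Omega_1)^{-1}\big](e_1\circ e_2).$$

*Stability Theorem.–* Let $0\le\gamma<c<5/13$. Assume $\Xi\ne0$, and $\Gamma>0$ at $c'=0$, $\Omega=\Omega_1$. Fix $\Omega<\Omega_1$ sufficiently close to $\Omega_1$. For all sufficiently small $c'>0$, the operator $\mathcal U$ of the dimer-centered DB of Section IV is similar to the direct sum of a unitary operator and a $2\times2$ matrix with double eigenvalue $1$.

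Perturbations therefore remain bounded, apart from at most linear growth in the two-dimensional subspace associated with the phase. The hypothesis on $\Xi$ is easy to meet. At $\gamma=0$,

$$\Xi=2\Big[6\beta-4\alpha^2-\frac{8\alpha^2}{4-\Omega_2^2/\Omega_1^2}\Big]\le-4g_0\le-4\Gamma<0,$$

so it holds for small $\gamma$. It also holds for small $c$ with $\gamma\le(1-\eta)c$, where $\Xi=-2g_0e_2^Te_2+O(c)$ and $|e_2^Te_2|$ is bounded below.

The proof must exclude multipliers emerging from the bands. For the conservative DNLS equation, Pelinovsky and Sakovich [16] excluded such eigenvalues by weighted resolvent bounds, and we adapt that idea.

*Central Dimer.–* Number the dimers by $j$, with $j=0$ at the center. As in case (a), Eq. (12) shows that the amplitude of dimer $j$ is $O((2c'/\mu)^{|j|})$.

It suffices to argue along subsequences $c'\to0$ on which the central motion converges to a periodic orbit of the isolated dimer. Its first-harmonic amplitude $\rho$ satisfies $\kappa_0\mu\le\rho^2\le K\mu$. Up to a time shift, its first harmonic is $\rho e_1+O(\rho^3)$, its mean is $-2\alpha\rho^2+O(\rho^3)$, and its other harmonics are $O(\rho^2)$.

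Seek a Floquet solution $e^{i\nu\tau}\sum_m\xi_me^{im\Omega\tau}$ of the linearized dimer with $(\nu,\xi_0)$ near $(\Omega_2,e_2)$. Since $1<\Omega_2/\Omega_1<3/2$, all $m\ne0$ are nonresonant and can be eliminated. This gives

$$\xi_1=-2\alpha\rho\,\mathsf L(\Omega_2+\Omega_1)^{-1}(e_1\circ e_2)+O(\rho^2),\qquad \xi_{-1}=-2\alpha\rho\,\mathsf L(\Omega_2-\Omega_1)^{-1}(\bar e_1\circ e_2)+O(\rho^2).$$

Multiplying the $m=0$ equation by the left null vector $e_2^T$ gives

$$(\nu-\Omega_2)\,e_2^T\mathsf L'(\Omega_2)e_2+\Xi\rho^2=O(\rho^3).$$

The root $\Omega_2$ is simple, so $\nu-\Omega_2$ is small and nonzero.

Reality and $\mathcal{PT}$ symmetry make the multipliers, with their multiplicities, invariant under conjugation and inversion. The simple pair $e^{\pm2\pi i\nu/\Omega}$ therefore lies on the unit circle. Of the remaining two multipliers near $1$, one equals $1$ by time translation, so the other does too. All of them differ from the four distinct multipliers $z_\ell=e^{\pm2\pi i\Omega_{1,2}/\Omega}$ of an unexcited dimer.

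*Separation of the Bands.–* From now on, constants may depend on $\Omega$, $c$ and $\gamma$. For matrices indexed by dimers, define

$$\|Y\|_{\mathcal A}=\sum_ke^{|k|}\sup_j|Y_{j,j+k}|,\qquad\|Y\|_{\mathcal J}=\sum_{j,k}e^{|j|+|k|}|Y_{jk}|.$$

Then $\mathcal A$ is a Banach algebra of operators on $\ell^2$, and $\mathcal J$ is an ideal in it.

Form a reference system by cutting the two bonds attached to the central dimer and dropping $f'(q_n)$ outside it. On each half-chain the two sublattices are coupled by $\mathsf B=c+c'S$, where $S$ is the outward shift. We have $\mathsf B^T\mathsf B=c^2+c'^2+cc'J$, where $J=S+S^T$.

The polar decomposition of $\mathsf B$ turns each half-chain into a single dimer whose coupling is the operator $(\mathsf B^T\mathsf B)^{1/2}$. Diagonalizing this dimer conjugates the reference evolution to

$$D\oplus h_1(J)\oplus\dots\oplus h_4(J),$$

where $D$ is the central block and $J$ acts on both half-lines. The conjugation is the mode decomposition of each dimer, up to $O_{\mathcal A}(c')$.

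Here $h_\ell(z)$ is $z_\ell$ with $c^2$ replaced by $c^2+c'^2+cc'z$ in Eq. (18). It has modulus one on $[-2,2]$, and on the disc $|z|\le10$ it is analytic with

$$h_\ell(z)=z_\ell+c'k_\ell z+O(c'^2),\qquad k_\ell\ne0.$$

By Duhamel's formula, $\mathcal U$ differs from the reference evolution by a remainder $\mathcal R=O_{\mathcal J}(c')$. Its diagonal band blocks are smaller:

$$\mathcal R_{\ell\ell}=O_{\mathcal J}(c'^2).$$

Indeed, at first order the restored bonds only connect the center to its neighbors. The outer potentials enter $\mathcal R_{\ell\ell}$ at first order only through their time averages. These are quadratic in the amplitude, because $q_{n,0}=-f_{n,0}$.

The five spectral clusters are separated. By the resolvent identity, their Riesz projections $\Pi_i$ differ from the reference projections $\Pi_i^0$ by $O_{\mathcal J}(c')$. Conjugation by $\sum_i\Pi_i\Pi^0_i=1+O_{\mathcal J}(c')$ makes $\mathcal U$ block diagonal. Since $h_\ell(J)$ is a scalar up to $O_{\mathcal A}(c')$, the blocks are

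$$D+O(c')\qquad\text{and}\qquad h_\ell(J)+O_{\mathcal J}(c'^2).$$

The symmetry argument used above applies to the central block. It has two simple multipliers on the unit circle and a double multiplier $1$.

*Absence of Band Instabilities.–* The function $(h_\ell-z_\ell)/(c'k_\ell)$ equals $z+O(c')$ on $|z|\le10$, while $\|J\|_{\mathcal A}<6$. Applying the power series of its inverse shows that each band block equals $h_\ell(J+Y)$ with $Y=O_{\mathcal J}(c')$.

We now use Kato's similarity theorem [17] in the following form. Let $J$ and $Z$ be bounded and self-adjoint, with

$$\sup_{\mathrm{Im}\,z\ne0}\|Z(J-z)^{-1}Z\|=M<\infty.$$

Then $J+Z\tilde YZ$ is similar to $J$ whenever $\|\tilde Y\|<1/M$.

For $z=\omega+\omega^{-1}$ with $|\omega|<1$, the half-line resolvent satisfies

$$|(J-z)^{-1}_{jk}|=\left|\frac{\omega^{j+k}-\omega^{|j-k|}}{\omega^{-1}-\omega}\right|\le\min(j,k).$$

So $Z=\mathrm{diag}(e^{-|j|})$ meets the hypothesis, and $\tilde Y=Z^{-1}YZ^{-1}$ has norm $O(c')$. Each band block is therefore similar to the unitary operator $h_\ell(J)$. ∎

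## VI. Conclusions

The $\mathcal{PT}$-symmetric SRR chain has exact gain-driven breathers, centered either on a dimer or between two dimers. Their lifetime is infinite and they need no lossy terminations. By symmetry, the gain ring and the loss ring at the center have exactly equal mean energies, a property observed approximately in Refs. [1,2]. The frequency window is uniform from the continuum limit to the anticontinuum limit, and the gain threshold for this uniformity is optimal. For the DNLS lattice with gain up to the stronger coupling, the existence of single-humped solitons extends from the anticontinuum regime of Ref. [6] to the whole semi-infinite gap.

The results have limits. The constant $\delta$ has not been evaluated, so the theorem does not identify the particular high-amplitude multibreathers seen in the simulations. Stability has been proved only in the linear sense and for weak inter-dimer coupling. Electric coupling, gain/loss imbalance, and stability at comparable $c$ and $c'$ are not treated here.
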